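\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Schwarz Symmetrization and Maximal Radial Solutions: \\ A Short Proof of a Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bonorino and Montenegro: the Schwarz
symmetrization of every solution of $-{\rm div}\,a(u,\nabla u)=f(u)$ with zero
boundary values lies below one radial solution in the ball of the same measure.
The symmetrization satisfies a first order inequality, and the supremum of all
radial functions satisfying that inequality is the required solution. The strict
comparison follows from the equality case of the isoperimetric inequality, under
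fewer assumptions on the operator.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$ be a nonempty bounded open set and let $B=B_R$ be
the ball centered at the origin with $|B|=|\Omega|$. This note compares the
solutions of
\begin{equation*}
\left\{\begin{array}{rcll}
-{\rm div}\,a(u,\nabla u)&=&f(u)&\text{ in }\Omega\\[2pt]
u&=&0&\text{ on }\partial\Omega
\end{array}\right.\tag{${\rm P}_\Omega$}
\end{equation*}
with a radial solution of
\begin{equation*}
\left\{\begin{array}{rcll}
-{\rm div}\,\tilde a(U,\nabla U)&=&f(U)&\text{ in }B\\[2pt]
U&=&0&\text{ on }\partial B.
\end{array}\right.\tag{$\tilde{\rm P}_B$}
\end{equation*}
The hypotheses are those of Bonorino and Montenegro \cite{BM}, written here in
terms of the modulus $b$ of the field $a$.

\medskip
\noindent(H1) $f:\mathbb{R}\to[0,\infty)$ is locally Lipschitz.

\noindent(H2) $f(t_1)\le f(t_2)$ whenever $t_1\le t_2$.

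\noindent(H3) $a(t,0)=0$ and $a(t,z)=b(t,|z|)\,z/|z|$ for $z\ne0$. The function $b$
is continuous on $\mathbb{R}\times[0,\infty)$, with $b(t,0)=0$. For $s>0$ it is
$C^1$ and $\partial_sb(t,s)>0$. For each $t$, the map $s\mapsto s\,b(t,s)$ is convex.

\noindent(H4) For some $p\ge q>1$, $q_0>1$ and $C_s,C_*,C^*>0$,
$$s\,b(t,s)\ge C_ss^{q_0}\ \text{ if }s\le1,\qquad
C_*s^q\le s\,b(t,s)\le C^*(s^p+|t|^p+1)\ \text{ if }s\ge1 .$$

\noindent(H5) $0<f(t)\le\alpha t^{q-1}+\beta$ for $t>0$, where $\beta\ge0$,
$\alpha<C_*\lambda_B$, and $\lambda_B$ is the infimum of
$\|\nabla v\|_q^q/\|v\|_q^q$ over nonzero $v\in W^{1,q}_0(B)$.

\medskip
Throughout, both pairs $(a,f)$ and $(\tilde a,f)$ satisfy (H1)--(H5), each with
its own constants and exponents, and $\tilde a(t,z)\cdot z\le a(t,z)\cdot z$, that is,
\begin{equation}\label{order}
\tilde b\le b .
\end{equation}
From now on $p$ and $C^*$ are those of $a$, while $q,C_*,\alpha,\beta,\lambda_B$ are
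those of $\tilde a$. Letting $s\to\infty$ in \eqref{order} shows that $q\le p$.

\medskip
The main result of \cite{BM}, Theorem 5.1 there, provides a radial solution $U_B$
of $(\tilde{\rm P}_B)$ such that
\begin{equation}\label{main}
u^\sharp\le U_B\quad\text{in }B
\end{equation}
for every solution $u$ of $({\rm P}_\Omega)$, where $u^\sharp$ is the Schwarz
symmetrization of $u$. It also asserts that the inequality is strict if $\Omega$ is
not a ball and one of the two fields is independent of $t$ and satisfies further
smoothness and convexity conditions. We prove both parts in Theorem \ref{final}, and
we do not need these further conditions. The strict inequality has two degenerate
exceptions which are not listed in \cite{BM}: the case $U_B\equiv0$, and a ball
with a set of zero capacity removed. Remark \ref{exceptions} shows that both must be
excluded.

\medskip
Comparisons of this kind go back to Talenti, who treated a prescribed right-hand side
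for linear equations in \cite{T1} and for nonlinear ones in \cite{T2}. The case of
equality in the linear theory was studied by Alvino, Lions and Trombetti \cite{ALT}.
For $-\Delta u=f(u)$, Bandle \cite{B} and Lions \cite{L} combined symmetrization with
sub- and supersolutions. The comparison of $u^\sharp$ with the radial solution whose
source is $f(u^\sharp)$ appears, for the Laplacian or the $p$-Laplacian, in
\cite{KP}, \cite{S} and \cite{CL}. Other sources depending on $u$ are considered
in \cite{FM}. It is observed in \cite{BM} that monotone iteration and \cite{T2} give
\eqref{main} for fields independent of $t$, if an a priori bound and a maximal radial
solution are already available.

The only proof of the general statement that we know is the one in \cite{BM}. It uses
Moser iteration, a shooting method under an auxiliary hypothesis, and a variational
comparison near the maximum of $u$ which rests on a uniqueness theorem for the
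$p$-Laplacian. This is followed by a continuation through the levels of $u$, an
approximation of $\tilde a$ and, for the strict inequality, the rigidity theorem of
Brothers and Ziemer \cite{BZ}.

\medskip
None of these steps is needed here. The point is to freeze the source $f(U)$ but
not the argument $U$ of the field. The radial problem then becomes a scalar first
order equation, and such equations preserve order however $\tilde a$ depends on $t$.
In Section \ref{PR} we show that $u^\sharp$ is a radial subsolution. This is
Talenti's level set argument \cite{T2}, carried out at a single level, where the
dependence on $t$ is harmless. In Section \ref{RS} we bound all radial subsolutions
and prove that their supremum is a solution, by the argument of the Knaster--Tarski
fixed point theorem \cite{Ta}. Section \ref{CR} contains the theorem. As in
\cite{ALT}, equality is traced back to the isoperimetric inequality. No result of
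\cite{BM} is used.

\section{Preliminary Results}\label{PR}

A solution of $({\rm P}_\Omega)$ is a function $u\in W^{1,p}_0(\Omega)$, extended by
zero to $\mathbb{R}^n$, such that
$$\int_\Omega a(u,\nabla u)\cdot\nabla\varphi\,dx=\int_\Omega f(u)\varphi\,dx
\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega).$$
Both integrals converge, since (H3) and (H4) give
$b(t,s)\le3C^*\max\{1,|t|,s\}^{p-1}$, and $f(t)\le\alpha|t|^{q-1}+\beta$. The choice
$\varphi=\min\{u,0\}$ shows that $u\ge0$. The Schwarz symmetrization of $u$ is
$$u^\sharp(x)=\inf\{t\ge0:\ |\{u>t\}|\le|B_{|x|}|\},\qquad x\in B.$$
We identify a radial function $w$ with its profile $w(r)$, $r=|x|$. If
$w\in W^{1,q}_0(B)$, the profile is locally absolutely continuous on $(0,R]$ and
$w(R)=0$. A monotone profile is extended to $r=0$ by its limit. We write $\Per$ for
the perimeter in $\mathbb{R}^n$ and set
$$I_w(r)=\frac1{\Per(B_r)}\int_{B_r}f(w)\,dx=r^{1-n}\int_0^rf(w(s))\,s^{n-1}\,ds .$$
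By (H2), $w_1\le w_2$ implies $I_{w_1}\le I_{w_2}$.

\begin{remark}\label{facts}\rm
We use the following classical facts, in which $0\le u\in W^{1,p}_0(\Omega)$.

(a) The function $u^\sharp$ is radially nonincreasing, has the same distribution as
$u$, and belongs to $W^{1,p}_0(B)$ (P\'olya--Szeg\H{o}; see \cite{K}).

(b) The coarea formula
$\int_{\{t_1<u<t_2\}}|\nabla u|\,dx=\int_{t_1}^{t_2}\Per(\{u>\tau\})\,d\tau$ holds for
$0\le t_1<t_2$, and the perimeter is lower semicontinuous under $L^1$ convergence of
sets \cite[Chapter 3]{AFP}.

(c) If $|E|=|B_r|$, then $\Per(E)\ge\Per(B_r)$, with equality only if $E$ is a ball up
to a null set \cite[Chapter 14]{M}.

(d) If $u=1$ a.e.\ in an open set $D$, then $D\setminus\Omega$ has zero $p$-capacity.
Indeed, up to a set of zero capacity, the quasicontinuous representative of $u$ is $1$
in $D$ and $0$ outside $\Omega$ \cite[Chapter 4]{HKM}.
\end{remark}

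\begin{lemma}\label{level}
Let $u$ be a solution of $({\rm P}_\Omega)$ and $w=u^\sharp$. If $w'(r)$ exists and is
negative at some $r\in(0,R)$, then $E_r=\{u>w(r)\}$ has measure $|B_r|$ and
\begin{equation}\label{talenti}
b(w(r),|w'(r)|)\le\frac{\Per(B_r)}{\Per(E_r)}\,I_w(r)\le I_w(r).
\end{equation}
\end{lemma}

\begin{proof}
Put $t=w(r)$ and $\sigma=-w'(r)>0$. Then $\{w>t\}=B_r$, so $|E_r|=|B_r|$ and
$\Per(E_r)\ge\Per(B_r)$. For $0<\rho<r$ let $h=w(\rho)-t>0$ and $S=\{t<u<t+h\}$. The
test function $\min\{(u-t)^+/h,1\}$ gives
\begin{equation}\label{test}
\frac1h\int_S|\nabla u|\,b(u,|\nabla u|)\,dx\le\int_{E_r}f(u)\,dx=\Per(B_r)\,I_w(r).
\end{equation}
Let $\rho\uparrow r$, so that $h/(r-\rho)\to\sigma$. We have $|S|\le|B_r|-|B_\rho|$, and
$\{u>\tau\}$ increases to $E_r$ as $\tau\downarrow t$. With Remark \ref{facts}(b), this yields
\begin{equation}\label{limits}
\limsup\frac{|S|}h\le\frac{\Per(B_r)}\sigma,\qquad
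\liminf\frac1h\int_S|\nabla u|\,dx\ge\Per(E_r).
\end{equation}
The convex function $s\mapsto s\,b(\tau,s)$ lies above its tangent at $\sigma$:
$$s\,b(\tau,s)\ge\big(b(\tau,\sigma)+\sigma\,\partial_sb(\tau,\sigma)\big)\,s
-\sigma^2\partial_sb(\tau,\sigma).$$
Use this in \eqref{test} with $\tau=u$ and $s=|\nabla u|$, and write $m=b(t,\sigma)$,
$k=\sigma\,\partial_sb(t,\sigma)$. Since $|u-t|<h$ on $S$, the two coefficients tend
uniformly on $S$ to the positive numbers $m+k$ and $\sigma k$. Hence \eqref{limits} gives
$$\Per(B_r)\,I_w(r)\ge(m+k)\Per(E_r)-k\Per(B_r)\ge m\Per(E_r).\qedhere$$
\end{proof}

\section{Study of the radial subsolutions}\label{RS}

Let $\mathcal S$ be the set of radially nonincreasing functions $w\in W^{1,q}_0(B)$
such that
\begin{equation}\label{sub}
\tilde b(w,|w'|)\le I_w\quad\text{a.e.\ in }(0,R).
\end{equation}
Its elements are nonnegative, and $0\in\mathcal S$. Note that, by (H4),
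\begin{equation}\label{slope}
\tilde b(t,s)\le y\quad\Longrightarrow\quad s\le1+(y/C_*)^{1/(q-1)} .
\end{equation}

\begin{lemma}\label{bound}
The functions in $\mathcal S$ are uniformly bounded.
\end{lemma}

\begin{proof}
Let $w\in\mathcal S$; the constants $C$ below do not depend on $w$. Multiply
\eqref{sub} by $|w'(r)|\Per(B_r)$ and integrate in $r$. Since
$s\,\tilde b(t,s)\ge C_*(s^q-1)$, Fubini's theorem and (H5) give
\begin{align*}
C_*\big(\lambda_B\|w\|_q^q-|B|\big)
&\le\int_0^R|w'(r)|\int_{B_r}f(w)\,dx\,dr=\int_Bwf(w)\,dx\\
&\le\alpha\|w\|_q^q+\beta|B|^{1-1/q}\|w\|_q .
\end{align*}
As $\alpha<C_*\lambda_B$, we get $\|w\|_q\le C$. By monotonicity, $w(r)\le Cr^{-n/q}$.

Suppose that $w\le Cr^{-\theta}$ for some $\theta\in(0,n/(q-1))$. Then
$I_w\le Cr^{-\theta(q-1)}$ by (H5), and so $|w'|\le Cr^{-\theta}$ by \eqref{sub} and
\eqref{slope}. Integrating over $(r,R)$, we obtain $w\le Cr^{-(\theta-1)}$ if
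$\theta>1$, and $w\le C$ if $\theta<1$. Starting from a noninteger
$\theta\in(n/q,n/(q-1))$, we reach $w\le C$ in finitely many steps.
\end{proof}

\begin{theorem}\label{radial}
The function $U_B(r)=\sup\{w(r):w\in\mathcal S\}$ is a Lipschitz solution of
$(\tilde{\rm P}_B)$. Either $U_B\equiv0$, or $U_B\in C^1((0,R])$ and
\begin{equation}\label{equation}
U_B'<0,\qquad\tilde b(U_B,|U_B'|)=I_{U_B}\qquad\text{in }(0,R].
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{bound}, $U=U_B$ is bounded. It is also nonincreasing, and $g=I_U$ is
bounded and continuous on $(0,R]$. If $g$ vanishes at some point, (H5) forces
$U\equiv0$ and $f(0)=0$, and we are done. So assume that $g>0$.

Let $\gamma(t,\cdot)$ be the inverse of $\tilde b(t,\cdot)$. By (H3), (H4) and the
implicit function theorem, $\gamma$ is positive and $C^1$ on
$\mathbb{R}\times(0,\infty)$, and it increases in its second variable. Consider the
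Cauchy problem
$$-V'(r)=\gamma(V(r),g(r)),\qquad V(R)=0.$$
The right-hand side is bounded, by \eqref{slope}. Hence the solution $V$ exists on all
of $(0,R]$, and it is $C^1$ and Lipschitz, with $V'<0$.

We claim that $w\le V$ for every $w\in\mathcal S$. Since $I_w\le g$, we have
$-w'\le\gamma(w,g)$ a.e. Suppose that $w(r_1)>V(r_1)$ with $r_1>0$, and let
$r_2\in(r_1,R]$ be the first point after $r_1$ at which $w=V$. On $[r_1,r_2]$,
$$-(w-V)'\le\gamma(w,g)-\gamma(V,g)\le L\,(w-V)\quad\text{a.e.}$$
for some constant $L$. Thus $e^{Lr}(w-V)$ is nondecreasing there. This is impossible,
because it is positive at $r_1$ and zero at $r_2$.

The claim gives $U\le V$. Therefore $\tilde b(V,|V'|)=I_U\le I_V$, which says that
$V\in\mathcal S$, and so $V\le U$. Hence $U=V$, and \eqref{equation} holds.
Finally, $\tilde a(U,\nabla U)=-I_U(|x|)\,x/|x|$. This field tends to zero at the
origin, and elsewhere it is $C^1$ with divergence $-r^{1-n}(r^{n-1}I_U)'=-f(U)$.
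So $U$ is a weak solution of $(\tilde{\rm P}_B)$.
\end{proof}

\begin{remark}\rm
If $W$ is any radial solution of $(\tilde{\rm P}_B)$, radial test functions give
$-\tilde b(W,|W'|)\,{\rm sgn}\,W'=I_W\ge0$ a.e., so that $W\in\mathcal S$. Thus $U_B$
is the maximal radial solution, which is how it is defined in \cite{BM}.
\end{remark}

\section{Comparison results for sublinear equations}\label{CR}

\begin{theorem}\label{final}
Assume that $(a,f)$ and $(\tilde a,f)$ satisfy {\rm(H1)--(H5)}, possibly with different
constants and exponents, and that $\tilde a(t,z)\cdot z\le a(t,z)\cdot z$ for all $t$
and $z$. Then $(\tilde{\rm P}_B)$ has a radial solution $U_B\in W^{1,p}_0(B)$ such that
$$u^\sharp\le U_B\quad\text{in }B$$
for every solution $u$ of $({\rm P}_\Omega)$.

Suppose in addition that $a$ or $\tilde a$ is independent of $t$, that
$U_B\not\equiv0$, and that $\Omega$ is not a ball from which a (possibly empty) set of
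zero $p$-capacity has been removed. Then $u^\sharp<U_B$ at every point of $B$.
\end{theorem}

\begin{proof}
Let $U=U_B$ be given by Theorem \ref{radial}. It is Lipschitz and vanishes on
$\partial B$, so it belongs to $W^{1,p}_0(B)$. The function $w=u^\sharp$ lies in
$W^{1,p}_0(B)\subset W^{1,q}_0(B)$. It satisfies \eqref{sub} trivially where $w'=0$,
and by Lemma \ref{level} and \eqref{order} where $w'<0$. Hence $w\in\mathcal S$ and
$w\le U$. This proves the first part.

For the second part, let $b_0=b_0(s)$ be one of the functions $b$, $\tilde b$ which is
independent of $t$. In either case $\tilde b\le b_0\le b$. At each $r$ with $w'(r)<0$,
\eqref{talenti} and \eqref{equation} give
\begin{equation}\label{chain}
b_0(|w'|)\le\frac{\Per(B_r)}{\Per(E_r)}\,I_w\le I_w\le I_U=\tilde b(U,|U'|)\le b_0(|U'|).
\end{equation}
Since $b_0$ is strictly increasing, $|w'|\le|U'|$ a.e. So $U-w$ is nonincreasing on
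$[0,R]$, and it vanishes at $R$.

Suppose that $U(r_0)=w(r_0)$ for some $r_0\in[0,R)$. Then $w=U$ on $[r_0,R]$. For every
$r\in(r_0,R)$ we have $w'(r)=U'(r)<0$, so all the terms in \eqref{chain} are equal and
positive. Thus $\Per(E_r)=\Per(B_r)$, and $E_r$ is an open ball $D_r$ of radius $r$, up
to a null set. These balls increase with $r$, so their union is an open ball $D$ of
radius $R$.

The function $\min\{u/w(r),1\}\in W^{1,p}_0(\Omega)$ equals $1$ a.e.\ in $D_r$. Applying
Remark \ref{facts}(d) along a sequence $r\uparrow R$, we see that $D\setminus\Omega$ has
zero $p$-capacity, and in particular zero measure. Since $|\Omega|=|D|$, the set
$\Omega\setminus D$ is null too. It is therefore empty, because $\Omega$ is open. So
$\Omega$ is the ball $D$ with a set of zero $p$-capacity removed, contrary to the
hypothesis.
\end{proof}

\begin{remark}\label{exceptions}\rm
The two exceptions in the strict inequality cannot be removed, even for
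$a(z)=\tilde a(z)=z$. If $f(t)=\alpha t^+$ with $0<\alpha<\lambda_B$, then
$U_B\equiv0$, and $u\equiv0$ gives equality for every $\Omega$. If $f\equiv1$ and
$\Omega$ is a punctured disc in the plane, then $u=U_B$ solves $({\rm P}_\Omega)$.

The first exception does not occur when $f(0)>0$, or when $({\rm P}_\Omega)$ has a
nonzero solution; in \cite{BM} the solutions are taken to be positive. In the second,
$W^{1,p}_0(\Omega)=W^{1,p}_0(D)$ for a ball $D$, so that $({\rm P}_\Omega)$ is the same
problem as $({\rm P}_D)$. If $p>n$, or if $\Omega$ is the interior of its closure, our
condition on $\Omega$ says exactly that it is not a ball.
\end{remark}

\end{document}
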